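\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Supp}{supp}
\DeclareMathOperator{\spa}{sparsity}
\DeclareMathOperator{\cost}{cost}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathbf{m}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\title{Square-root Upper Bounds on Fourier Dimension:\\ a Near-optimal Constant, Finite Ranges and All Finite Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a Boolean function on $\F_2^n$ with Fourier sparsity $s$. We prove that every parity in the span of its Fourier support is a sum of at most $\sqrt s$ parities from the support. The address function attains this bound exactly. The same argument bounds the Fourier dimension of $f$ by $2.544\sqrt s$. The best published bound is $O(\sqrt s\log s)$, and dimension $2\sqrt s-1$ is attained. We then show that a square-root bound needs neither a Boolean range nor the domain $\F_2^n$. A function on $\F_2^n$ that takes $k$ arbitrary complex values has Fourier dimension at most $17k\sqrt s$. On any finite abelian group, the Fourier support of a Boolean function generates a subgroup of order at most $2^{14\sqrt s}$. All these bounds come from studying shortest paths in the Cayley graph of the Fourier support.
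\end{abstract}

\section{Introduction}

The spectrum of a Boolean function can be measured by its cardinality or by the dimension of the space it spans. Gopalan et al.~\cite{GOS} studied both measures in property testing. This article asks how large the second can be in terms of the first. We define them for any function $f:G\to\C$ on a finite abelian group, with Fourier expansion
\[f(x)=\sum_{\gamma\in\widehat G}\widehat f(\gamma)\chi_\gamma(x).\]

\begin{definition}[Fourier dimension and sparsity]
The \emph{Fourier support} of $f$ is $\Supp(\widehat f):=\{\gamma:\widehat f(\gamma)\ne0\}$, and its size is the \emph{Fourier sparsity} $\spa(f)$. We write $\Gamma(f)$ for the subgroup of $\widehat G$ generated by $\Supp(\widehat f)$. When $G=\F_2^n$, the \emph{Fourier dimension} is $\dim(f):=\log_2|\Gamma(f)|$.
\end{definition}

For a Boolean function $f:\F_2^n\to\{1,-1\}$, the Fourier dimension equals the non-adaptive parity decision tree complexity of $f$~\cite{San14}. It also equals the deterministic one-way communication complexity of $f(x+y)$~\cite{MO}.

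Two examples show that it can have the order of the square root of the sparsity $s$. For $t=2^h$, the \emph{address function}
\[\mathrm{Add}(x,y):=(-1)^{y_x},\qquad x\in\F_2^h,\quad y\in\F_2^{t},\]
has sparsity $t^2$ and dimension $t+h$. A complete decision tree with a different variable at every node does better. Let $f_0$ be a single $\pm1$ variable, and let $f_{h+1}=\frac{1+z}2f_h+\frac{1-z}2f_h'$, where $z$ is a new $\pm1$ variable and $f_h'$ is a copy of $f_h$ on new variables. Then $f_h$ has sparsity $s=4^h$ and
\begin{equation}\label{eq:lower}
\dim(f_h)=2\sqrt s-1.
\end{equation}
Examples with these parameters go back to Tarannikov's work on plateaued functions~\cite{Tar}.

In the other direction, Sanyal~\cite{San14} proved $\dim(f)=O(s^{2/3})$, using a lemma of Tsang et al.~\cite{TWXZ}. He later improved this to $O(\sqrt s\log s)$~\cite{San19}. Chakraborty et al.~\cite{CMM} refined the bound to $O(\sqrt{\delta s}\log s)$, where $\delta=\Pr[f=-1]$. They showed that the logarithm is needed for small $\delta$, and asked whether $\dim(f)=\omega(\sqrt s)$ is possible. Our first result determines the largest possible dimension, for large $s=4^h$, to within a factor of $1.28$.

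\begin{theorem}\label{thm:boolean}
Let $f:\F_2^n\to\{1,-1\}$ have $\spa(f)=s$. Then every element of $\Gamma(f)$ is a sum of at most $\sqrt s$ elements of $\Supp(\widehat f)$, and
\[\dim(f)\le 2\log_2(1+\sqrt2)\,\sqrt s<2.544\sqrt s.\]
\end{theorem}

The first assertion is exactly tight. Each parity in the support of the address function involves one variable $y_x$, so $\sqrt s$ of them are needed to form $\sum_xy_x$.

The arguments of \cite{San14,San19,CMM} rest on the identity $f^2=1$, which forces every sum of two distinct parities in the support to have a second representation (see also \cite{MS}). This already fails for three-valued functions. Our next result shows that a square-root bound holds for every finite range. It assumes nothing about the sizes, spacing or arithmetic nature of the values.

\begin{theorem}\label{thm:range}
Let $f:\F_2^n\to\C$ take at most $k$ distinct values and have $\spa(f)=s$. Then $\dim(f)\le17k\sqrt s$.
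\end{theorem}

This is optimal up to a constant factor for every fixed $k\ge2$. Indeed, replace each addressed bit of the address function by a sum of $k-1$ new $\pm1$ variables. The resulting function takes $k$ values, has sparsity $s=(k-1)t^2$, and has dimension at least $(k-1)t=\sqrt{(k-1)s}$.

Sparse Boolean functions on other abelian groups were studied by Chakraborty, Datta, Dutta, Ghosh and Sanyal~\cite{CDD}. They showed that part of the theory over $\F_2^n$ does not carry over: for instance, non-zero Fourier coefficients can be much smaller than $1/s$. The square-root bound does carry over, with a constant independent of the group.

\begin{theorem}\label{thm:groups}
Let $G$ be any finite abelian group, and let $f:G\to\{1,-1\}$ have $\spa(f)=s$. Then $|\Gamma(f)|\le2^{14\sqrt s}$.
\end{theorem}

Equivalently, $f$ is constant on the cosets of a subgroup of index at most $2^{14\sqrt s}$. In particular $\Gamma(f)$ is generated by at most $14\sqrt s$ characters. The exponent has the right order on $\Z_q^n$ for every fixed $q\ge2$. To see this, take $t=q^h$, $x\in\Z_q^h$ and $y\in\Z_q^t$. The function that equals $-1$ exactly when $y_x=0$ has sparsity at most $qt^2$, and $|\Gamma(f)|\ge q^t$.

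Two gaps remain. We expect \eqref{eq:lower} to be the true maximum for Boolean functions, but we only place the best constant between $2$ and $2.544$. Likewise, we only place the best dependence on $k$ in Theorem~\ref{thm:range} between $\sqrt k$ and $k$.

\paragraph{Proof Idea:} We count the vertices of the Cayley graph generated by the Fourier support, one sphere at a time. Suppose that every vertex at distance $j$ from the origin has $\Omega(j^2)$ neighbours at distance $j-1$. Then the $j$-th sphere is at most $O(s/j^2)$ times as large as the previous one, so the graph has $2^{O(\sqrt s)}$ vertices. This counting scheme was used by Iceland and Samorodnitsky~\cite{IS} for perfect $3$-query locally correctable codes. Shortest representations are also central to the work of Alrabiah and Guruswami~\cite{AG} on locally correctable codes. Fourier supports lack the regularity of such codes, and our task is to obtain the $\Omega(j^2)$ neighbours from the range of $f$ alone.

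Take a shortest representation $\gamma=\alpha_1+\dots+\alpha_j$. If $f$ is Boolean, each of the $\binom j2$ pairs can be exchanged for another pair with the same sum. If all the new parities were distinct, we would have $j+2\binom j2=j^2$ neighbours. In general they are far from distinct, so we use the values of the Fourier coefficients too. Their products form an eigenvector, with eigenvalue $-\binom j2$, of the graph of exchanges between shortest representations. A decomposition of this graph into cliques shows that such an eigenvalue requires $j^2$ parities. A cruder form of this argument works in every finite abelian group.

If $f$ takes $k$ values, cancellation is guaranteed only for blocks of $k$ parities. We grow a block one parity at a time, and show that complete cancellation requires about $j$ parities that are new, in a sense defined by a colouring. We then consider many blocks at once. The colouring used for each block is built from the other blocks, in such a way that an average parity is new for only a bounded number of them.

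\section{Preliminaries}\label{sec:prelim}

We write $\widehat G$ additively. Fix a non-zero function $f:G\to\C$, and put $S=\Supp(\widehat f)$, $s=|S|$ and $\Gamma=\Gamma(f)$.

\begin{definition}[Geodesics]
The \emph{length} $d(\gamma)$ of $\gamma\in\Gamma$ is the least number of elements of $S$, with repetition allowed, whose sum is $\gamma$. A \emph{geodesic} for $\gamma$ is a sequence of $d(\gamma)$ elements of $S$ with sum $\gamma$. We let
\[T(\gamma):=\{\alpha\in S: d(\gamma-\alpha)=d(\gamma)-1\}\]
be the set of elements that occur in some geodesic for $\gamma$. For a sequence or set $I$ of elements of $S$, we put $\psi(I):=\prod_{\alpha\in I}\widehat f(\alpha)$, which is non-zero.
\end{definition}

Any part of a geodesic is a geodesic for its own sum, and may be replaced by any other geodesic for that sum. Over $\F_2^n$ a geodesic has no repeated element, since two copies would cancel. In Sections~\ref{sec:boolean} and~\ref{sec:range} we therefore regard geodesics as sets. Two distinct such sets with the same sum differ in at least two elements.

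The next observation turns the size of the range into a statement about geodesics.

\begin{observation}\label{obs:vanish}
For $\delta\in\Gamma$, let $c(\delta)$ be the sum of $\psi(I)$ over all geodesic \emph{sequences} $I$ for $\delta$. If $f$ takes at most $k$ values, then $c(\delta)=0$ whenever $d(\delta)=k$.
\end{observation}
\begin{proof}
If $d(\delta)=k$, then $c(\delta)$ is the Fourier coefficient of $f^k$ at $\delta$. The function $f$ satisfies a monic polynomial of degree $k$, so $f^k$ is a linear combination of $1,f,\dots,f^{k-1}$. The Fourier supports of these powers contain only elements of length less than $k$.
\end{proof}

We close this section with the counting step.

\begin{proposition}\label{prop:count}
Suppose that $|T(\gamma)|\ge d(\gamma)^2/C$ for all $\gamma\in\Gamma$. Then $|\Gamma|\le e^{2\sqrt{Cs}}$. If $G=\F_2^n$ and $C=1$, then $|\Gamma|\le(1+\sqrt2)^{2\sqrt s}$.
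\end{proposition}
\begin{proof}
Let $n_j$ be the number of elements of length $j$, so that $n_0=1$. There are at least $n_jj^2/C$ pairs $(\gamma,\alpha)$ with $d(\gamma)=j$ and $\alpha\in T(\gamma)$. Each is determined by $\alpha$ and by $\gamma'=\gamma-\alpha$, which has length $j-1$. Hence $n_jj^2\le Csn_{j-1}$, and
\[|\Gamma|\le\sum_{j\ge0}\frac{(Cs)^j}{(j!)^2}\le\Big(\sum_{j\ge0}\frac{(Cs)^{j/2}}{j!}\Big)^2=e^{2\sqrt{Cs}}.\]

Now let $G=\F_2^n$, $C=1$ and $t=\sqrt s$. All lengths are at most $t$. In the count above $\alpha\notin T(\gamma')$, because $\gamma'-\alpha=\gamma$. Thus $n_jj^2\le(t^2-(j-1)^2)n_{j-1}$, which gives
\[n_j\le\binom tj\binom{t+j-1}j\qquad(0\le j\le t).\]
For $x>0$ and $j\le t$ we have $\binom tjx^j\le(1+x)^t$, since the Taylor expansion of $(1+x)^t$ to order $\lfloor t\rfloor$ has non-negative terms and a non-negative remainder. With $x=1+\sqrt2$ we obtain
\[|\Gamma|\le(1+x)^t\sum_{j\ge0}\binom{t+j-1}jx^{-j}=\Big(\frac{1+x}{1-1/x}\Big)^t=(1+\sqrt2)^{2t}.\qedhere\]
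\end{proof}

\section{Upper Bounding Fourier Dimension}

In this section we bound $|T(\gamma)|$ from below in each of our three settings. The three arguments are independent of one another. The theorems are deduced at the end.

\subsection{Boolean functions}\label{sec:boolean}

\begin{lemma}\label{lem:boolean}
If $f:\F_2^n\to\{1,-1\}$, then $|T(\gamma)|\ge d(\gamma)^2$ for all $\gamma\in\Gamma$.
\end{lemma}
\begin{proof}
Put $j=d(\gamma)$ and $T=T(\gamma)$. We may assume $j\ge2$. Let $\Omega$ be the set of geodesics for $\gamma$. The \emph{exchange graph} on $\Omega$ joins $I$ and $I'$ when $|I\setminus I'|=2$. Let $A$ be its adjacency matrix. For $I\in\Omega$ and a pair $e\subseteq I$, Observation~\ref{obs:vanish}, applied to the sum of $e$, gives
$\psi(I)+\sum_{I'\in\Omega:\,I\setminus I'=e}\psi(I')=0$.
Summing over $e$, we get
\begin{equation}\label{eq:eigen}
A\psi=-\binom j2\psi.
\end{equation}
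We shall find cliques $Q$ with weights $w_Q>0$ such that every edge lies in cliques of total weight exactly $1$, and every vertex $I$ lies in cliques of total weight $w(I)\le(|T|-j)/2$. Then
\[0\le\sum_Qw_Q\Big(\sum_{I\in Q}\psi(I)\Big)^2=\sum_Iw(I)\psi(I)^2+\langle\psi,A\psi\rangle\le\Big(\frac{|T|-j}2-\binom j2\Big)\|\psi\|^2,\]
and so $|T|\ge j^2$.

\emph{Three types of edges.} For $I\in\Omega$ and $\beta\in T\setminus I$, let $H(I,\beta)$ be the graph on $I$ whose edges are the pairs $\{\alpha,\alpha'\}$ with $\alpha+\alpha'+\beta\in S$. Its edges correspond bijectively to the neighbours of $I$ that contain $\beta$. It has no two disjoint edges, for otherwise a sum of four elements of $I$ would equal a sum of two elements of $S$. So its edge set is empty, a single edge, a star with at least two edges, or a triangle.

Let $II'$ be an edge of the exchange graph, with $I\setminus I'=\{\alpha,\alpha'\}$ and $I'\setminus I=\{\beta,\beta'\}$. Its four \emph{midpoints} are the sets obtained from $I\cap I'$ by adding one of $\alpha,\alpha'$ and one of $\beta,\beta'$. For a midpoint $K$, put
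\[Q(K):=\{I''\in\Omega:|I''\setminus K|=1\}.\]
This is a clique, and its edges are exactly the edges that have $K$ as a midpoint. For $K=(I\setminus\{\alpha\})\cup\{\beta\}$,
\[|Q(K)|=1+\deg_{H(I,\beta)}(\alpha)=|\{\eta\in I:\eta+\alpha+\beta\in S\}|.\]
Let $p$ and $q$ be the degrees of $\alpha$ and $\alpha'$ in $H(I,\beta)$. Since $\alpha+\beta=\alpha'+\beta'$ and $\alpha'+\beta=\alpha+\beta'$, they are also the degrees of $\alpha'$ and $\alpha$ in $H(I,\beta')$. The four cliques $Q(K)$ thus have sizes $p+1,p+1,q+1,q+1$. Define the \emph{type} of $II'$ as the number of its midpoints with $|Q(K)|\ge3$. This does not depend on which end of the edge we start from. The graphs $H(I,\beta)$ and $H(I,\beta')$ are both single edges in type $0$, both stars in type $2$, and both triangles in type $4$.

\emph{Edges of type $4$.} Suppose that $H(I,\beta)$ is the triangle on $\alpha_1,\alpha_2,\alpha_3$. Put $R=I\setminus\{\alpha_1,\alpha_2,\alpha_3\}$, $\sigma=\alpha_1+\alpha_2+\alpha_3$, and
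\[P=\{\alpha_1,\alpha_2,\alpha_3,\ \beta,\ \beta+\alpha_1+\alpha_2,\ \beta+\alpha_1+\alpha_3,\ \beta+\alpha_2+\alpha_3\}\subseteq S.\]
As $\beta\notin I$ and $\sigma\notin S$, the set $P+\sigma$ consists of the non-zero vectors of a three-dimensional space. The triples $\ell\subseteq P$ with sum $\sigma$ are therefore the seven lines of a Fano plane. The seven geodesics $R\cup\ell$ form a clique, which we call a \emph{Fano clique}. It contains $I$ and all three neighbours of $I$ that contain $\beta$.

For any line $\ell$ and any $b\in P\setminus\ell$, the graph $H(R\cup\ell,b)$ is the triangle on $\ell$, and the construction applied to $(R\cup\ell,b)$ returns the same clique. Hence all edges of a Fano clique have type $4$, and each edge of type $4$ lies in exactly one Fano clique. That clique contains $Q(K)$ for every midpoint $K$ of the edge. In particular, if one edge of a clique $Q(K)$ has type $4$, then all of its edges do.

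\emph{The weights.} Give weight $1$ to every edge of type $0$ and to every Fano clique. For every midpoint $K$ of an edge of type $2$ with $|Q(K)|\ge3$, give weight $1/2$ to $Q(K)$. All edges of such a clique have type $2$, since none has type $0$ or $4$. An edge of type $2$ has exactly two such midpoints. So every edge has total weight $1$.

Finally, fix $I$. An edge of type $0$ at $I$ involves two elements $\beta\in T\setminus I$ for which $H(I,\beta)$ is a single edge, and either of them determines it. A clique $Q(K)\ni I$ of weight $1/2$ has $K=(I\setminus\{\alpha\})\cup\{\beta\}$, where $H(I,\beta)$ is a star with centre $\alpha$, so $\beta$ determines it. A Fano clique through $I$ involves four elements $\beta$ for which $H(I,\beta)$ is a triangle, and any of them determines it. Sharing the weight of each clique equally among its elements $\beta$ charges at most $1/2$ to each $\beta\in T\setminus I$. Thus $w(I)\le(|T|-j)/2$.
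\end{proof}

\subsection{Functions with finite range}\label{sec:range}

Here $G=\F_2^n$, and $f$ takes at most $k$ values, where $k\ge2$.

A \emph{configuration} for $\gamma$ is a tuple $(\delta_1,\dots,\delta_m;J)$, with \emph{blocks} $\delta_l\in\Gamma$ and a set $J\subseteq S$, such that
\[\sum_l\delta_l+\sum_{\alpha\in J}\alpha=\gamma\qquad\text{and}\qquad\sum_ld(\delta_l)+|J|=d(\gamma).\]
Thus $J$, together with any geodesics for the blocks, forms a geodesic for $\gamma$. The \emph{weight} of the configuration is $|\psi(J)|^2\prod_l|c(\delta_l)|^2$.

Given a colouring of $T(\gamma)$, call a subset \emph{rainbow} if its elements have distinct colours. For a configuration $(\delta;J)$ with one block, let $\cost(\delta,J)$ be the number of elements of
\[T(\delta)\cup\bigcup_{\alpha\in J}T(\delta+\alpha)\ \subseteq\ T(\gamma)\]
whose colour does not appear in $J$. Our first lemma says that the total weight is log-convex in the length of the block, up to an error measured by the cost.

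\begin{lemma}\label{lem:convex}
Colour $T(\gamma)$ so that every geodesic for $\gamma$ is rainbow. Let $z_i$ be the total weight of the configurations $(\delta;J)$ for $\gamma$ with $d(\delta)=i$. Let $y_i$ be the same sum with each weight multiplied by $\cost(\delta,J)$. Then $z_1=d(\gamma)z_0$, and $z_i=0$ implies $z_{i+1}=0$. Moreover, for all $i\ge1$ and all real $\tau$,
\[z_{i+1}+y_i\ge2\tau z_i-\tau^2z_{i-1}.\]
\end{lemma}
\begin{proof}
For $J\subseteq T(\gamma)$ of size $d(\gamma)-i$, let $\phi_i(J)=i!\sum_{I\supseteq J}\psi(I)$, where $I$ ranges over the geodesics for $\gamma$. Let $\phi_i$ vanish on sets of other sizes. Then $\phi_i(J)=c(\delta)\psi(J)$ if $(\delta;J)$ is a configuration with $d(\delta)=i$, and $\phi_i(J)=0$ if there is no such $\delta$. So $z_i=\|\phi_i\|^2$. Also
\begin{equation}\label{eq:down}
\phi_{i+1}(K)=\sum_{\alpha\notin K}\phi_i(K\cup\{\alpha\}),
\end{equation}
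so $z_i=0$ implies $z_{i+1}=0$. A set of size $d(\gamma)-1$ lies in at most one geodesic, so $z_1=d(\gamma)z_0$.

The inequality is trivial for $i>d(\gamma)$, so let $1\le i\le d(\gamma)$. Let $\mathcal M$ be the family of rainbow sets $M$ of size $d(\gamma)-i+1$ such that either $M$ lies in a geodesic for $\gamma$, or at least two of the sets $M\setminus\{\alpha\}$, $\alpha\in M$, do. Put $u(M)=\sum_{\alpha\in M}\phi_i(M\setminus\{\alpha\})$.

Expand $z_{i+1}$ using \eqref{eq:down}. The terms $\phi_i(K\cup\{\alpha\})\overline{\phi_i(K\cup\{\beta\})}$ in which $\alpha$ and $\beta$ have the same colour add up to a sum of squared absolute values, one for each $K$ and each colour. We discard them. In every other non-zero term, $K\cup\{\alpha,\beta\}\in\mathcal M$. Grouping the terms by this set gives
\begin{equation}\label{eq:expand}
z_{i+1}\ge\sum_{M\in\mathcal M}|u(M)|^2-\sum_{M\in\mathcal M}\sum_{\beta\in M}|\phi_i(M\setminus\{\beta\})|^2.
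\end{equation}
The function $\phi_{i-1}$ is supported on $\mathcal M$, and \eqref{eq:down} gives $\sum_{M\in\mathcal M}u(M)\overline{\phi_{i-1}(M)}=z_i$. Expanding $\sum_{M\in\mathcal M}|u(M)-\tau\phi_{i-1}(M)|^2\ge0$ shows that the first sum in \eqref{eq:expand} is at least $2\tau z_i-\tau^2z_{i-1}$.

For the second sum, let $(\delta;J)$ be a configuration with $M=J\cup\{\beta\}\in\mathcal M$. The colour of $\beta$ does not appear in $J$. If $M$ lies in a geodesic, then $\beta\in T(\delta)$. Otherwise $M\setminus\{\alpha\}$ lies in a geodesic for some $\alpha\in J$, and then $\beta\in T(\delta+\alpha)$. So there are at most $\cost(\delta,J)$ choices of $\beta$, and the second sum is at most $y_i$.
\end{proof}

We now construct the colourings. Fix $\gamma$ and put $T=T(\gamma)$. Say that a block $\delta$ \emph{absorbs} $x\in\Gamma$ if $d(\delta+x)\le d(\delta)$.

\begin{observation}\label{obs:absorb}
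Let $(\delta_1,\dots,\delta_m;J)$ be a configuration for $\gamma$, and let $\alpha,\alpha'\in J$ be distinct. Then $\alpha+\alpha'$ is not a sum of vectors absorbed by distinct blocks.
\end{observation}
\begin{proof}
Otherwise add each vector to its block, and delete $\alpha$ and $\alpha'$ from $J$. This writes $\gamma$ as a sum of at most $d(\gamma)-2$ elements of $S$.
\end{proof}

Call $E=(\delta_1,\dots,\delta_m)$ an \emph{environment} if $(E;J)$ is a configuration for $\gamma$ for some $J$. The possible sets $J$ are then exactly the geodesics for $\gamma_E:=\gamma+\sum_l\delta_l$. Let $h_E(x)$ be the number of blocks of $E$ that absorb $x$. Join distinct $\alpha,\beta\in T$ by an edge of length $1/h_E(\alpha+\beta)$ whenever $h_E(\alpha+\beta)>0$. Let $\rho_E$ be the resulting shortest-path distance, which may be infinite, and let $B_E(\alpha,r)$ denote its closed balls.

On a path of total length at most $1$, any $q$ edges include one with $h_E\ge q$. By Hall's theorem, the edges of the path can be assigned to distinct blocks that absorb them. Observation~\ref{obs:absorb} therefore gives
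\begin{equation}\label{eq:far}
\rho_E(\alpha,\alpha')>1\quad\text{for distinct $\alpha,\alpha'$ in any geodesic for $\gamma_E$.}
\end{equation}

We colour $T$ by the random partition of Calinescu, Karloff and Rabani~\cite{CKR}, and analyse it through ratios of volumes, as do Fakcharoenphol, Rao and Talwar~\cite{FRT}. Choose $r\in[1/8,3/8]$ and an ordering of $T$ uniformly and independently. The \emph{$E$-colouring} assigns to $\alpha$ the first element of $B_E(\alpha,r)$. By \eqref{eq:far}, it always makes every geodesic for $\gamma_E$ rainbow.

\begin{claim}\label{claim:cut}
If $\rho_E(\alpha,\beta)\le\varepsilon\le1/8$, then the $E$-colouring gives $\alpha$ and $\beta$ different colours with probability at most $8\varepsilon\,|B_E(\alpha,1/2)|/|B_E(\alpha,1/8)|$.
\end{claim}
\begin{proof}
Put $v(r)=|B_E(\alpha,r)|$. The colours agree if the first element of $B_E(\alpha,r+\varepsilon)$ lies in $B_E(\alpha,r-\varepsilon)$. So they differ with probability at most
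\[4\int_{1/8}^{3/8}\frac{v(r+\varepsilon)-v(r-\varepsilon)}{v(1/8)}\,dr\le\frac4{v(1/8)}\int_{3/8-\varepsilon}^{3/8+\varepsilon}v(r)\,dr\le\frac{8\varepsilon\,v(1/2)}{v(1/8)}.\qedhere\]
\end{proof}

Let $(E;J)$ be a configuration for $\gamma$, and let $E_l$ be $E$ with the block $\delta_l$ removed. Then $E_l$ is an environment, and $(\delta_l;J)$ is a configuration for $\gamma_{E_l}$. Define the \emph{charge} of $\delta_l$ as the expectation of $\cost(\delta_l,J)$ under the $E_l$-colouring.

\begin{lemma}\label{lem:charge}
In every configuration $(E;J)$ for $\gamma$, the charges of the blocks sum to at most $17|T|$.
\end{lemma}
\begin{proof}
The sets $T(\delta_l)$ are disjoint, as geodesics have no repeated elements. This settles the case $J=\emptyset$, so assume $J\ne\emptyset$. We have $T(\delta_l)\subseteq T(\delta_l+\alpha)$ for $\alpha\in J$, and $\beta\in T(\delta_l+\alpha)$ implies that $\delta_l$ absorbs $\alpha+\beta$. For $\beta\in T$, put
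\[\Pi_\beta=\{(l,\alpha):\alpha\in J,\ \delta_l\text{ absorbs }\alpha+\beta\}.\]
Then $\beta$ contributes to the charge of $\delta_l$ only if $l$ occurs in $\Pi_\beta$. The elements $\beta$ for which at most $8$ indices $l$ occur contribute at most $8|T|$ in total.

Consider any other $\beta$. By Observation~\ref{obs:absorb}, no two pairs in $\Pi_\beta$ differ in both coordinates. So all of them have the same $\alpha$, and $\beta$ belongs to
\[V_\alpha:=\{\beta'\in T:h_E(\alpha+\beta')\ge9\}.\]
Put $h=h_E(\alpha+\beta)$. Removing one block lowers $h_E$ by at most $1$. Hence, for every $l$,
\[\rho_{E_l}(\alpha,\beta)\le\frac1{h-1},\qquad V_\alpha\subseteq B_{E_l}(\alpha,1/8),\qquad B_{E_l}(\alpha,1/2)\subseteq B_E(\alpha,1/2).\]
The element $\beta$ is counted for at most $h$ blocks, and only when its colour differs from that of $\alpha$. By Claim~\ref{claim:cut}, it contributes at most
\[h\cdot\frac8{h-1}\cdot\frac{|B_E(\alpha,1/2)|}{|V_\alpha|}\le\frac{9|B_E(\alpha,1/2)|}{|V_\alpha|}.\]
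Sum this over $\beta\in V_\alpha$ and $\alpha\in J$. The balls $B_E(\alpha,1/2)$ are disjoint by \eqref{eq:far}, so the sum is at most $9|T|$.
\end{proof}

\begin{lemma}\label{lem:range}
If $f:\F_2^n\to\C$ takes at most $k$ values, $k\ge2$, then $|T(\gamma)|\ge d(\gamma)^2/(34k(k-1))$ for all $\gamma\in\Gamma$.
\end{lemma}
\begin{proof}
Let $j=d(\gamma)\ge1$. A \emph{shape} is a vector $\mm=(m_1,\dots,m_{k-1})$ of non-negative integers. Put $|\mm|=\sum_iim_i$, and let $e_i$ be the $i$-th unit vector. An environment or configuration has shape $\mm$ if its list of blocks consists of $m_1$ blocks of length $1$, then $m_2$ of length $2$, and so on. Call $\mm$ \emph{feasible} if the configurations for $\gamma$ of that shape have positive total weight. The zero shape is feasible, and feasible shapes have $|\mm|\le j$.

For feasible $\mm$, draw a configuration of shape $\mm$ with probability proportional to its weight. By symmetry, all blocks of length $i$ have the same expected charge. Call it $\kappa_i(\mm)$, and set $\kappa_i(\mm)=0$ if $m_i=0$. Lemma~\ref{lem:charge} gives
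\begin{equation}\label{eq:upper}
\sum_im_i\kappa_i(\mm)\le17|T|.
\end{equation}

For any shape $\mm$, let
\[Z_i=\sum_{E\text{ of shape }\mm}\ z_i(\gamma_E)\prod_{\delta\in E}|c(\delta)|^2,\]
where $E$ ranges over environments and $z_i(\gamma_E)$ is the quantity of Lemma~\ref{lem:convex} for $\gamma_E$. Then $Z_0$ is the total weight of shape $\mm$. For $1\le i<k$, $Z_i$ is the total weight of shape $\mm+e_i$. Observation~\ref{obs:vanish} gives $Z_k=0$. By Lemma~\ref{lem:convex}, $Z_1=(j-|\mm|)Z_0$, and $Z_i=0$ implies $Z_{i+1}=0$. In particular, if $\mm+e_i$ is feasible, then so is $\mm$.

Suppose that $\mm+e_i$ is feasible. Apply the inequality of Lemma~\ref{lem:convex} to each $\gamma_E$, with the $E$-colouring and with $\tau=Z_i/Z_{i-1}$. Take the expectation over the colouring, form the weighted sum over $E$, and divide by $Z_i$. This gives
\[\kappa_i(\mm+e_i)\ge\frac{Z_i}{Z_{i-1}}-\frac{Z_{i+1}}{Z_i}.\]
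These inequalities telescope. So, for every feasible $\mm$,
\begin{equation}\label{eq:tele}
j-|\mm|\le\sum_{i:\ \mm+e_i\text{ feasible}}\kappa_i(\mm+e_i).
\end{equation}
(If the sum is empty, then $Z_1=0$ and the left side is zero.)

We now average over shapes. Let $\theta=j/(k(k-1))$ and $w(\mm)=\prod_i\theta^{m_i}/m_i!$, so that $\theta w(\mm)=(m_i+1)w(\mm+e_i)$. All sums below are over feasible shapes, and $W=\sum_\mm w(\mm)$. Since feasibility is preserved when a block is removed, $\sum_\mm m_iw(\mm)\le\theta W$ for each $i$. Hence $\sum_\mm|\mm|w(\mm)\le\theta\binom k2W=jW/2$. Multiplying \eqref{eq:tele} by $w(\mm)$, summing, and using \eqref{eq:upper}, we get
\[\frac{jW}2\le\frac1\theta\sum_\mm w(\mm)\sum_im_i\kappa_i(\mm)\le\frac{17|T|W}\theta.\]
Thus $|T|\ge j\theta/34$, as claimed.
\end{proof}

\subsection{Finite abelian groups}\label{sec:groups}

Now $G$ is any finite abelian group and $f:G\to\{1,-1\}$. Geodesics may have repeated elements, so we treat them as sequences.

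\begin{claim}\label{claim:mult}
No element occurs more than three times in a geodesic.
\end{claim}
\begin{proof}
Let $\alpha\in S$ have order $N$, and let $u$ be coprime to $N$. Since $f$ is rational-valued, $\widehat f(u\alpha)$ is a Galois conjugate of $\widehat f(\alpha)$, so $u\alpha\in S$. There are units $u,v$ modulo $N$ with $u+v\equiv4$: take $1+3$ modulo the $2$-part of $N$, and $2+2$ modulo its odd part. Then $4\alpha=u\alpha+v\alpha$ has length at most $2$.
\end{proof}

\begin{lemma}\label{lem:groups}
If $f:G\to\{1,-1\}$, then $|T(\gamma)|\ge d(\gamma)^2/21$ for all $\gamma\in\Gamma$.
\end{lemma}
\begin{proof}
Put $j=d(\gamma)$ and $T=T(\gamma)$. Claim~\ref{claim:mult} gives $|T|\ge j/3$, which suffices for $j\le7$. Assume $j\ge8$, and let $\Omega\subseteq S^j$ be the set of geodesics for $\gamma$.

For $I=(\alpha_1,\dots,\alpha_j)\in\Omega$ and $\beta\in S$, let $H(I,\beta)$ be the graph on $\{1,\dots,j\}$ whose edges are the pairs $\{a,b\}$ with $\alpha_a+\alpha_b-\beta\in S$. It has no edges unless $\beta\in T$. It has no four disjoint edges, since they would give a geodesic containing $\beta$ four times. Call a vertex \emph{heavy} if its degree is at least $7$. Call an edge \emph{bad} if it has zero or two heavy ends. Let $u=u(I,\beta)$ and $g=g(I,\beta)$ be the numbers of heavy vertices and bad edges.

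Let $\nu$ be the size of a largest matching among the non-heavy vertices. Then $u+\nu\le3$. Otherwise we could build four disjoint edges greedily, since each heavy vertex needs a partner outside a set of at most six other vertices. By Vizing's theorem, the graph on the non-heavy vertices is a union of $7$ matchings. Hence
\begin{equation}\label{eq:bad}
u+g\le u+\binom u2+7(3-u)\le21.
\end{equation}

For $K\in S^j$, put $x=\sum_aK_a-\gamma$ and $P(K)=\{a:K_a-x\in S\}$. For $a\in P(K)$, let $K^a\in\Omega$ be obtained by subtracting $x$ from the $a$-th entry. Call $K$ \emph{crowded} if $|P(K)|\ge8$. This property is invariant under permuting the entries. Every $K\in\Omega$ is crowded, with $K^a=K$ for all $j$ indices $a$. Therefore
\begin{equation}\label{eq:sos}
j^2\sum_{I\in\Omega}|\psi(I)|^2\le\sum_{K\text{ crowded}}\Big|\sum_{a\in P(K)}\psi(K^a)\Big|^2.
\end{equation}
The pairs $(K,a)$ with $a\in P(K)$ correspond bijectively to the triples $(I,a,\beta)$, through $I=K^a$ and $\beta=K_a$. Here $P(K)$ consists of $a$ and its neighbours in $H(I,\beta)$, so $K$ is crowded exactly when $a$ is heavy. Thus the diagonal terms on the right of \eqref{eq:sos} sum to $\sum_{I,\beta}u(I,\beta)|\psi(I)|^2$.

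For the off-diagonal terms, let $\mathcal E$ be the set of all $(I,I',a,b)$ such that $a\ne b$ and $I,I'\in\Omega$ agree outside $\{a,b\}$. We allow $I=I'$. Write $\alpha,\alpha'$ for the entries of $I$ at $a,b$, and $\beta,\beta'$ for those of $I'$. Let $[\xi,\eta]$ be $1$ if placing $\xi,\eta$ in these two positions gives a crowded sequence, and $0$ otherwise. The off-diagonal terms sum to
\[X=\sum_{\mathcal E}[\beta,\alpha']\,\psi(I)\overline{\psi(I')}.\]
Swapping the two entries of $I$, or those of $I'$, preserves $\mathcal E$ and $\psi$. So we may replace $[\beta,\alpha']$ by $\mu/4$, where
\[\mu=[\beta,\alpha]+[\beta,\alpha']+[\beta',\alpha]+[\beta',\alpha'].\]
For fixed $I,a,b$, the sum of $\psi(I')$ is zero by Observation~\ref{obs:vanish}. So we may further replace $\mu$ by $\mu-2$. Since $\mu$ is symmetric in $I$ and $I'$, the inequality $2|\psi(I)\psi(I')|\le|\psi(I)|^2+|\psi(I')|^2$ gives
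\[|X|\le\frac14\sum_{\mathcal E}|\mu-2|\,|\psi(I)|^2.\]
Now $[\beta,\alpha]+[\beta,\alpha']$ is the number of heavy ends of the edge $\{a,b\}$ in $H(I,\beta)$, and likewise for $\beta'$. So $|\mu-2|$ is at most the number of the two graphs $H(I,\beta)$, $H(I,\beta')$ in which $\{a,b\}$ is bad. Each bad edge of each graph is counted four times, once for each order of $a,b$ and each of the roles $\beta,\beta'$. Hence $|X|\le\sum_{I,\beta}g(I,\beta)|\psi(I)|^2$. With \eqref{eq:bad} and \eqref{eq:sos}, this gives $j^2\le21|T|$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:boolean}]
By Lemma~\ref{lem:boolean}, $d(\gamma)^2\le|T(\gamma)|\le s$ for all $\gamma\in\Gamma$, which is the first assertion. The second part of Proposition~\ref{prop:count} gives $2^{\dim(f)}\le(1+\sqrt2)^{2\sqrt s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
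A constant function has dimension $0$. Otherwise $k\ge2$, and by Lemma~\ref{lem:range} we may take $C=34k^2$ in Proposition~\ref{prop:count}. Thus $\dim(f)\le(2\sqrt{34}/\ln2)\,k\sqrt s\le17k\sqrt s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
By Lemma~\ref{lem:groups} we may take $C=21$ in Proposition~\ref{prop:count}. Thus $|\Gamma(f)|\le e^{2\sqrt{21s}}\le2^{14\sqrt s}$.
\end{proof}

\end{document}
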